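# Singular Green operators and the adiabatic groupoid: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aastrup, Melo, Monthubert and Schrohe proved that the C\*-algebra of singular Green operators on a compact manifold with boundary is isomorphic to an ideal in a groupoid C\*-algebra. Both algebras are isomorphic to $\Psi\otimes\mathcal K$, where $\Psi$ is the pseudodifferential C\*-algebra of the boundary. We prove this using a Gram–Schmidt argument and one estimate from the scalar symbol calculus. The proof needs no KK-theory, absorption theorem, Morita equivalence or complex powers.

## 1. The theorem and its earlier proofs

Let $Y$ be a nonempty closed manifold of dimension $d$. Let $\Psi^0$ be the algebra of classical pseudodifferential operators of order $0$ on $Y$, and let $\Psi$ be its norm closure on $L^2(Y)$. The group $\mathbb R_+^*$ acts on the adiabatic groupoid
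$$
{}^{ad}(Y\times Y)=(TY\times\{0\})\cup(Y\times Y\times\mathbb R_+^*)
$$
by $\lambda(x,v,0)=(x,\lambda v,0)$ and $\lambda(x,y,t)=(x,y,t/\lambda)$. Let $A$ be the C\*-algebra of this groupoid and put $G={}^{ad}(Y\times Y)\rtimes\mathbb R_+^*$. Restriction to $t=0$, and then to the zero section, gives homomorphisms
$$
C^*(G)=A\rtimes\mathbb R_+^*\xrightarrow{\ e_0\ }C_0(T^*Y)\rtimes\mathbb R_+^*\xrightarrow{\ r_0\ }C(Y)\rtimes\mathbb R_+^* .
$$
Put $\mathcal I=\ker(r_0\circ e_0)$. If $Y$ is the boundary of a compact manifold $X$, let $\mathcal G$ be the norm closure on $L^2(X)$ of the polyhomogeneous singular Green operators of order and class zero.

**Theorem** ([1]).

* **(a)** If $Y=\partial X$, then $\mathcal G\cong\Psi\otimes\mathcal K$.
* **(b)** For every $Y$, $\ \mathcal I\cong\Psi\otimes\mathcal K$.

In particular, $\mathcal G$ is isomorphic to the ideal $\mathcal I$ of $C^*(G)$.

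The isomorphisms constructed below are implemented by unitaries in the natural representations, and they preserve symbols.

### Earlier proofs

In [1], the proof of (a) builds an isometric Poisson operator from the Dirichlet problem and order reductions. It then applies the theorems of Brown and Brown–Green–Rieffel, and a stability theorem for extensions. The proof of (b) compares two classes in $KK^1$, using Kasparov products and the Connes–Thom isomorphism, and concludes with Voiculescu's theorem.

The most direct earlier proof of (b) that I know is due to Debord and Skandalis [6]; see also [7]. They introduce an ideal in a Schwartz algebra of the adiabatic groupoid and represent classical pseudodifferential operators as integrals of its elements. From this they construct a Morita bimodule. They obtain stability, and a crossed product description, from Vassout's results on regular operators and complex powers.

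Ewert [8] obtains the Morita equivalence from generalized fixed point algebras. Cren [5] obtains the isomorphism from complex powers and Takai duality. These four papers treat more general settings, namely Lie groupoids or filtered manifolds, which are not considered here.

### What is new

The new contribution is the proof. Proposition 2 shows that an extension of $C(S^*Y)\otimes\mathcal K$ by $\mathcal K$ is isomorphic to $\Psi\otimes\mathcal K$ as soon as **one operator $W$ satisfies two identities modulo compact operators**. This criterion gives both (a) and (b).

There is therefore no bimodule to construct, and only principal symbols enter. Stability of the algebras and faithfulness of the natural representation of $\mathcal I$ come out as conclusions. Part (b) does not use Boutet de Monvel's calculus.

Three ideas are borrowed. The map $P\mapsto WPW^*$, for a Poisson operator $W$, is used in [1]. The operator $W$ of Section 5 is a continuous Littlewood–Paley transform, and (8) is a form of Calderón's reproducing formula and a simple case of the integrals in [6]. Lemma 1 is a variant of the classical lifting arguments for the Calkin algebra (compare [3]), and is proved in full.

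## 2. Notation and standard facts

We write $S\equiv T$ when $S-T$ is compact, and $[T]$ for the class of $T$ in the Calkin algebra. For a unit vector $e$, the projection onto $\mathbb Ce$ is denoted $ee^*$.

Fix a Riemannian metric on $Y$. Cover $Y$ by finitely many charts in which the Riemannian measure is Lebesgue measure. (If the measure is $w\,dx$, replace $x_1$ by a primitive of $w$ in $x_1$.) Choose real smooth functions $\rho_j$, compactly supported in these charts, with $\sum\rho_j^2=1$. For $a\in S^m=S^m_{1,0}(T^*Y)$ put
$$
\operatorname{Op}(a)u(x)=\sum_j\rho_j(x)\,(2\pi)^{-d}\int e^{ix\cdot\xi}\,a(x,\xi)\,\widehat{\rho_ju}(\xi)\,d\xi ,
$$
where the $j$-th term is computed in the $j$-th chart. Note that $\operatorname{Op}(1)=1$.

We use the following standard facts about the objects in the theorem.

**(F1) Scalar calculus** [10, §18.1]. The operator $\operatorname{Op}(a)$ has order $m$ and principal symbol $a$ modulo $S^{m-1}$. Principal symbols respect products and adjoints. Operators of negative order are compact on $L^2(Y)$. The algebra $\Psi$ contains $\mathcal K(L^2Y)$, and the principal symbol extends to a surjective \*-homomorphism $\sigma:\Psi\to C(S^*Y)$ vanishing on $\mathcal K(L^2Y)$.

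**(F2) Boutet de Monvel's calculus** [2, 9, 12]. Fix a normal coordinate on $X$ and a smooth positive density that is a product near $Y$. As in [1], orders are normalized so that Poisson operators of order $0$ map $L^2(Y)$ boundedly to $L^2(X)$.

Every smooth map $S^*Y\to\mathcal S(\overline{\mathbb R}_+)$ is the boundary principal symbol $\gamma(W)$ of such a Poisson operator $W$. For $P\in\Psi^0$, the operator $WPW^*$ is a singular Green operator of order and class zero. Also $W^*W\in\Psi^0$, and
$$
\gamma(WPW^*)=\gamma(W)\sigma(P)\gamma(W)^*,\qquad \sigma(W^*W)=\gamma(W)^*\gamma(W).
$$
The boundary symbol gives an exact sequence ([12, §2.3.4.4], [11, Theorem 6])
$$
0\to\mathcal K(L^2X)\to\mathcal G\xrightarrow{\ \gamma\ }C(S^*Y)\otimes\mathcal K(L^2\mathbb R_+)\to0. \tag{1}
$$

**(F3) The adiabatic groupoid** [4, II.5]. Over a chart of $Y$, the groupoid has coordinates $(x,v,t)$ with $y=x-tv$, and Haar measure $dv$. Each $a\in A$ has values $a_t\in\mathcal K(L^2Y)$ for $t>0$ and a value $a_0\in C_0(T^*Y)$. For a function $f(x,v,t)$, the operator $f_t$ has kernel $t^{-d}f(x,(x-y)/t,t)$, and $f_0$ is the Fourier transform in $v$ of $f(x,v,0)$. The sequence
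$$
0\to C_0(\mathbb R_+^*,\mathcal K(L^2Y))\to A\to C_0(T^*Y)\to0
$$
is exact. The action of $\mathbb R_+^*$ is given by $\alpha_\lambda(a)_t=a_{\lambda t}$ and $\alpha_\lambda(a)_0(x,\xi)=a_0(x,\lambda\xi)$.

**(F4) Crossed products** [13]. Full crossed products preserve short exact sequences. Put $\mathfrak m=L^2(\mathbb R_+^*,dt/t)$. Let $B$ be a C\*-algebra, and let $\mathbb R_+^*$ act on $C_0(\mathbb R_+^*,B)$ by $f(s)\mapsto f(\lambda s)$. The Stone–von Neumann theorem gives
$$
C_0(\mathbb R_+^*,B)\rtimes\mathbb R_+^*\cong B\otimes\mathcal K(\mathfrak m).
$$
Here a continuous, compactly supported function $\lambda\mapsto F(\lambda)$ corresponds to the integral kernel $(s,t)\mapsto F(t/s)(s)$.

If $d=0$, then $S^*Y$ is empty and $\Psi$ is a matrix algebra. By (1), and by (5) below, all three algebras in the theorem are then isomorphic to $\mathcal K$. We assume from now on that $d\ge1$.

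## 3. Recognizing $\Psi\otimes\mathcal K$

All Hilbert spaces named in this section are separable and infinite-dimensional.

**Lemma 1** (Gram–Schmidt modulo compacts). *Let $W_1,W_2,\ldots:H_0\to H$ be bounded operators with $W_i^*W_j\equiv\delta_{ij}1$. Then there are isometries $U_j\equiv W_j$ such that $H=\bigoplus_jU_jH_0$.*

*Proof.* Let $(h_n)$ be a dense sequence in $H$. We construct the $U_n$ inductively, with orthogonal ranges and with $h_n\in U_1H_0+\dots+U_nH_0$.

Let $\Pi=1-\sum_{j<n}U_jU_j^*$ and $T=\Pi W_n$. Then $T\equiv W_n$, so $T^*T\equiv1$ and $|T|\equiv1$. In the polar decomposition $T=S|T|$, the partial isometry $S$ therefore has finite-dimensional kernel and satisfies $S\equiv W_n$. Its range lies in $\Pi H$.

The projection $\Pi-SS^*$ has infinite rank, because $(\Pi-SS^*)W_{n+1}\equiv W_{n+1}$ is not compact. So we can redefine $S$ on its kernel to make it an isometry into $\Pi H$.

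Pick $v\in SH_0$ with $\|v\|=\|\Pi h_n\|$. Let $R$ be a unitary of $\Pi H$ that sends $v$ to $\Pi h_n$ and is the identity on the orthogonal complement of these two vectors. Put $U_n=RS$. Both modifications have finite rank, so $U_n\equiv W_n$. Finally, $\Pi h_n\in U_nH_0\subset \Pi H$, which completes the induction. ∎

**Proposition 2.** *Let $E$ be a C\*-algebra and $q:E\to C(S^*Y)\otimes\mathcal K(\mathfrak h)$ a surjective \*-homomorphism. Let $\pi$ be a representation of $E$ on $H$ that maps $\ker q$ isomorphically onto $\mathcal K(H)$. Suppose there are a unit vector $e\in\mathfrak h$ and a bounded operator $W:L^2(Y)\to H$ such that:*

* **(i)** $W^*W\equiv1$;
* **(ii)** *for each $P\in\Psi^0$ there is $F\in E$ with $q(F)=\sigma(P)\otimes ee^*$ and $\pi(F)\equiv WPW^*$.*

*Then $\pi$ is faithful, and there is a unitary $U:L^2(Y)\otimes\mathfrak h\to H$ with*
$$
\pi(E)=U\big(\Psi\otimes\mathcal K(\mathfrak h)\big)U^* .
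$$
*The resulting isomorphism $E\cong\Psi\otimes\mathcal K(\mathfrak h)$ carries $q$ to $\sigma\otimes\mathrm{id}$.*

*Proof.* The formula $\tau(q(F))=[\pi(F)]$ defines a \*-homomorphism $\tau$ from $C(S^*Y)\otimes\mathcal K(\mathfrak h)$ to the Calkin algebra of $H$. Extend $e=e_1$ to an orthonormal basis $(e_j)$ of $\mathfrak h$, with matrix units $e_{ij}$. Condition (ii) says that $[WPW^*]=\tau(\sigma(P)\otimes e_{11})$.

Choose operators $V_j$ on $H$ with $[V_j]=\tau(1\otimes e_{j1})$, and put $W_j=V_jW$. Taking $P=1$ in (ii) gives $V_i^*V_j\equiv\delta_{ij}WW^*$. Hence
$$
W_i^*W_j\equiv\delta_{ij}(W^*W)^2\equiv\delta_{ij}1,
\qquad
[W_iPW_j^*]=\tau(\sigma(P)\otimes e_{ij}).
$$
Take $U_j\equiv W_j$ from Lemma 1, and define a unitary by $U(u\otimes e_j)=U_ju$. Then $U(P\otimes e_{ij})U^*=U_iPU_j^*\equiv W_iPW_j^*$. By linearity and continuity,
$$
[UTU^*]=\tau\big((\sigma\otimes\mathrm{id})T\big)\qquad\text{for all }T\in\Psi\otimes\mathcal K(\mathfrak h). \tag{2}
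$$
So $U(\Psi\otimes\mathcal K(\mathfrak h))U^*$ and $\pi(E)$ have the same image in the Calkin algebra, namely the range of $\tau$. Both contain $\mathcal K(H)$, so they are equal.

Suppose $\tau(f)=0$, and write $f=(\sigma\otimes\mathrm{id})T$. By (2), $T$ is compact. Thus $T\in\mathcal K(L^2Y)\otimes\mathcal K(\mathfrak h)$ and $f=0$. So $\tau$ is injective. Consequently $\ker\pi\subset\ker q$, and $\pi$ is faithful. The last assertion follows from (2) and the injectivity of $\tau$. ∎

## 4. Proof of (a)

Choose $e\in\mathcal S(\overline{\mathbb R}_+)$ with $L^2$-norm $1$. Let $W$ be a Poisson operator of order $0$ whose boundary symbol on $S^*Y$ is the constant $e$. By (F2),
$$
\sigma(W^*W)=1,\qquad WPW^*\in\mathcal G,\qquad\gamma(WPW^*)=\sigma(P)\otimes ee^* .
$$
Proposition 2 now applies to the sequence (1), with $\pi$ the inclusion of $\mathcal G$ in the bounded operators on $L^2(X)$. ∎

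## 5. Proof of (b)

We describe $q$ and $\pi$, define $W$, and check (i) and (ii).

### 5.1. The maps $q$ and $\pi$

Let $H=L^2(\mathbb R_+^*,dt/t;L^2Y)$. Let $a\in A$ act on $H$ by $(au)(s)=a_su(s)$, and let $\lambda\in\mathbb R_+^*$ act by $u(s)\mapsto u(\lambda s)$. This covariant pair defines a representation $\pi$ of $C^*(G)$. For $F\in C_c(\mathbb R_+^*,A)$,
$$
\pi(F)\ \text{ has the operator-valued kernel }\ (s,t)\mapsto F(t/s)_s. \tag{3}
$$

Use polar coordinates $\xi=s\omega$, with $\omega\in S^*Y$, away from the zero section of $T^*Y$. By (F3) and exactness, $e_0$ is surjective and
$$
\ker e_0=C_0(\mathbb R_+^*,\mathcal K(L^2Y))\rtimes\mathbb R_+^*,\qquad
\ker r_0=C_0(\mathbb R_+^*,C(S^*Y))\rtimes\mathbb R_+^* . \tag{4}
$$
Apply the Stone–von Neumann isomorphism to both algebras. For the first, it says that $\pi$ maps $\ker e_0$ isomorphically onto $\mathcal K(H)$. For the second, it turns $e_0|_{\mathcal I}$ into the quotient map of an exact sequence
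$$
0\to\mathcal K(H)\to\mathcal I\xrightarrow{\ q\ }C(S^*Y)\otimes\mathcal K(\mathfrak m)\to0. \tag{5}
$$
If $F\in C_c(\mathbb R_+^*,A)$ and every $F(\lambda)_0$ vanishes on the zero section, then $F\in\mathcal I$ and
$$
q(F)(\omega)\ \text{ has the kernel }\ (s,t)\mapsto F(t/s)_0(s\omega). \tag{6}
$$

We also need the usual supply of elements of $A$. Fix $\chi\in C_c^\infty([0,2))$ with $\chi=1$ on $[0,1]$. For $b\in C_c^\infty(T^*Y)$, define in the $j$-th chart
$$
f^j(x,v,t)=\chi(t)\,\rho_j(x)\,\rho_j(x-tv)\,(2\pi)^{-d}\int e^{iv\cdot\eta}\,b(x,\eta)\,d\eta .
$$
The C\*-norm of a function $f$ in such a chart is at most its groupoid $L^1$-norm, hence at most $\int\sup_{x,t}|f(x,v,t)|\,dv$. The functions $f^j$ decrease rapidly in $v$, uniformly in $(x,t)$. So $Q(b)=\sum_jf^j$ belongs to $A$. By the same bound, $Q(b)$ depends continuously on $b$ in the $C^\infty$ topology, as long as the support of $b$ stays in a fixed compact set. Fourier inversion and the substitution $\eta=t\xi$ give
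$$
Q(b)_0=b,\qquad Q(b)_t=\chi(t)\operatorname{Op}\big(b(x,t\xi)\big). \tag{7}
$$

### 5.2. The estimate

Fix a real $\phi\in C_c^\infty((1,2))$ with $\int\phi(t)^2\,dt/t=1$. This will be the unit vector $e\in\mathfrak m$. Put
$$
\phi_t(x,\xi)=\phi(t|\xi|_x),\qquad \Phi_t=\operatorname{Op}(\phi_t).
$$
For $P\in\Psi^0$, let $p$ be the extension of $\sigma(P)$ to nonzero covectors that is homogeneous of degree $0$. The symbols $\phi_t$ and $p\phi_s\phi_t$ are smooth and compactly supported. Their quantizations are therefore compact operators, depending norm-continuously on $s,t>0$.

**Lemma 3.** *There is a constant $C$, depending on $P$, such that for $0<s,t\le1$*
$$
\|\Phi_sP\Phi_t^*-\operatorname{Op}(p\phi_s\phi_t)\|\le C(st)^{1/4}.
$$
*The same holds with $\Phi_s^*P\Phi_t$ in place of $\Phi_sP\Phi_t^*$.*

*Proof.* Since $\phi_s$ vanishes for $|\xi|\le1$, we may modify $p$ in that region and assume $p\in S^0$. For real $a,b\in S^{1/4}$, the operator
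$$
R(a,b)=\operatorname{Op}(a)P\operatorname{Op}(b)^*-\operatorname{Op}(pab)
$$
has order $\tfrac14+\tfrac14-1<0$ by (F1). So it is bounded on $L^2(Y)$.

Its norm stays bounded when $a$ and $b$ range over bounded subsets of $S^{1/4}$. This is the usual continuity of the calculus. It also follows from the closed graph and Banach–Steinhaus theorems, because $\langle R(a,b)u,v\rangle$ is separately continuous in $a$ and $b$ for smooth $u,v$.

Now $\phi_t(x,\xi)=\phi_1(x,t\xi)$, and $1/t\le1+|\xi|\le3/t$ on the support of $\phi_t$. Hence
$$
|\partial_x^\beta\partial_\xi^\alpha\phi_t|\le C_{\alpha\beta}\,t^{|\alpha|}\le C'_{\alpha\beta}\,t^{1/4}(1+|\xi|)^{1/4-|\alpha|}.
$$
Thus the family $(t^{-1/4}\phi_t)_{0<t\le1}$ is bounded in $S^{1/4}$. The estimate follows from the bilinearity of $R$. The proof is the same when the adjoint is on the first factor. ∎

### 5.3. The operator $W$ and condition (i)

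Define
$$
(Wu)(t)=\begin{cases}\Phi_tu,&0<t\le1,\\[2pt] 0,&t>1.\end{cases}
$$
By Lemma 3 with $P=1$, we have $\Phi_t^*\Phi_t=\operatorname{Op}(\phi_t^2)+R_t$, where $R_t$ is compact and $\|R_t\|\le Ct^{1/2}$. So $R=\int_0^1R_t\,dt/t$ converges in norm and is compact. For smooth $u$, Fubini's theorem gives
$$
\int_0^1\operatorname{Op}(\phi_t^2)u\,\frac{dt}t=\operatorname{Op}(c)u,
\qquad c(x,\xi)=\int_0^{|\xi|_x}\phi(r)^2\,\frac{dr}r . \tag{8}
$$
The function $c-1$ is smooth and compactly supported, so $\operatorname{Op}(c)\equiv1$. For smooth $u$ we obtain
$$
\|Wu\|^2=\langle(\operatorname{Op}(c)+R)u,u\rangle .
$$
Hence $W:L^2(Y)\to H$ is bounded and $W^*W=\operatorname{Op}(c)+R\equiv1$.

### 5.4. Condition (ii)

Given $P\in\Psi^0$, put
$$
F(\lambda)=Q(p\,\phi_1\phi_\lambda).
$$
This is continuous in $\lambda$ and vanishes unless $\tfrac12\le\lambda\le2$. Each $F(\lambda)_0$ vanishes on the zero section, so $F\in\mathcal I$. By (6) and (7), $q(F)(\omega)$ has kernel $p(\omega)\phi(s)\phi(t)$. That is,
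$$
q(F)=\sigma(P)\otimes\phi\phi^*.
$$

By (3) and (7), $\pi(F)$ has kernel
$$
k(s,t)=\chi(s)\operatorname{Op}(p\phi_s\phi_t).
$$
On the dense subspace of compactly supported elements of $H$, the operator $WPW^*$ is given by the kernel
$$
k'(s,t)=\mathbf 1_{(0,1]^2}(s,t)\,\Phi_sP\Phi_t^* .
$$
On $(0,1]^2$, Lemma 3 gives $\|k(s,t)-k'(s,t)\|\le C(st)^{1/4}$. Outside this square, $k'$ vanishes, while $k$ is bounded and supported in $[\tfrac12,4]^2$. Therefore
$$
\iint\|k(s,t)-k'(s,t)\|^2\,\frac{ds}s\,\frac{dt}t<\infty .
$$

A square-integrable kernel with values in $\mathcal K(L^2Y)$ defines a compact operator on $H$. Indeed, its $L^2$-norm bounds the operator norm, and it is an $L^2$-limit of finite sums of kernels $f(s)g(t)T$ with $f,g\in\mathfrak m$ and $T$ compact. Hence $\pi(F)\equiv WPW^*$, which is (ii).

Proposition 2 now gives $\mathcal I\cong\Psi\otimes\mathcal K$. Together with (a), this proves
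$$
\mathcal G\cong\Psi\otimes\mathcal K\cong\mathcal I. \qquad ∎
$$
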